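# Failure of Strong Universality in Shell-Model and Navier–Stokes Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong universality asserts that structure functions, normalized by the mean energy flux, have exponents and amplitudes that do not depend on the large-scale forcing. It was inferred from simulations of the Sabra shell model and conjectured for the Navier–Stokes equations. We prove that it is false for both. In the Sabra model, at every order $p>3$ and for every exponent, the normalized amplitude cannot be confined between two forcing-independent positive constants if the energy of each flow stays bounded as the viscosity vanishes. For the three-dimensional Navier–Stokes equations in a periodic box we disprove the conjecture at every order $p>3$, with no hypothesis on the energy. In particular, the Kolmogorov constants of these orders are unbounded over smooth, mixing, viscosity-independent forces. The proofs assume nothing about how fast turbulence relaxes. For the shell model we also show that weak universality implies a universal upper bound on the amplitudes, in terms of a higher moment of the injected power.

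## I. Introduction

In Kolmogorov's theory of 1941, the small scales of a turbulent flow depend on the large ones only through the mean energy flux $\bar\varepsilon$. Measured scaling exponents deviate from this theory, but they appear to be the same in different flows. This property is called weak universality. Whether the amplitudes are universal as well is a separate question.

L'vov, Pasmanter, Pomyalov and Procaccia [1] answered it affirmatively for the Sabra model [2]. They simulated two kinds of forcing and two kinds of free decay, and in the inertial range they found
$$
S_p(k_n)=C_p\,(\bar\varepsilon/k_0)^{p/3}\lambda^{-n\zeta_p},\qquad p=2,4,6, \tag{1}
$$
with the same $\zeta_p$ and $C_p$ in all four cases, within error bars. They called this strong universality, asserted it for every forcing concentrated at large scales, and conjectured it for Navier–Stokes turbulence.

The opposite expectation goes back to Landau [3–5]. Suppose the input varies slowly and the flow stays in equilibrium with it. Then $\bar\varepsilon^{\,p/3}$ must be replaced by $\langle\varepsilon^{p/3}\rangle$, and $C_p$ changes. Such effects have been seen in experiments [6] and simulations [7]. Mailybaev [8] also concluded that the Sabra amplitudes depend on the forcing, assuming a statistically restored hidden symmetry. The force of Landau's objection has nevertheless been disputed [9].

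These arguments do not decide the question for a fixed ergodic force as the viscosity $\nu$ tends to zero. Landau's argument needs the force to vary more slowly than the flow relaxes, and no bound on the relaxation time is known that is uniform in $\nu$. The closest theorem known to us is that of Gao and Kuksin [10]. For the stochastic Burgers equation, whose scaling is understood, they showed that only the third-order law can have the universal form $S_p\sim C(\bar\varepsilon r)^q$. For the Navier–Stokes equations, the third-order law is proved under a weak dissipation hypothesis in Ref. [11].

Here we disprove strong universality without knowing the exponents. There are two cases.

- If the exponent is anomalous, an exact rescaling produces a force with the same flux and a different amplitude.
- If the exponent is $p/3$, energy conservation carries a slow modulation of the input to every inertial scale, unless the flow stores a large amount of energy. If it does store that energy for slower and slower modulations, we splice these modulations into one mixing force for which the energy diverges as $\nu\to0$.

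The splicing step replaces Landau's assumption of relaxation.

Section II defines the shell-model problem and states the results for it. Section III proves them. Section IV treats the Navier–Stokes equations. Section V discusses decaying turbulence and the questions that remain open.

## II. Model and results

### A. The model

The complex velocities $u_n$, $n\ge1$, have wavenumbers $k_n=k_0\lambda^n$ and obey
$$
\dot u_n=B_n(u)-\nu k_n^2u_n+f_n, \tag{2}
$$
$$
B_n=i\big(ak_{n+1}u_{n+2}u_{n+1}^*+bk_nu_{n+1}u_{n-1}^*-ck_{n-1}u_{n-1}u_{n-2}\big), \tag{3}
$$
with $u_0=u_{-1}=0$. We allow any $\lambda>1$ and any real $a,b,c$ with $a+b+c=0$. This includes the values $\lambda=2$, $a=1$, $b=c=-1/2$ of Ref. [1]. Throughout, $f_n=0$ for $n\ge3$.

Write
$$
E=\sum_n|u_n|^2,\qquad E_n=\sum_{j\le n}|u_j|^2,\qquad \|u\|^2=\sum_nk_n^2|u_n|^2 .
$$
The nonlinearity contributes $-\Pi_n$ to $\dot E_n$, where
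$$
\Pi_n=2k_n\,(cJ_n-a\lambda J_{n+1}),\qquad J_n={\rm Im}\,(u_{n-1}u_nu_{n+1}^*). \tag{4}
$$

### B. Two types of forcing

**Modulated noise.** Fix $\sigma_1,\sigma_2$ with $\sigma_1^2+\sigma_2^2=1$, and let
$$
f_n=\sqrt{w(X_t)}\;\sigma_n\dot W_n,\qquad n=1,2. \tag{5}
$$
The $W_n$ are independent complex Wiener processes with $\langle|W_n(t)|^2\rangle=t$. The process $X_t$ is an irreducible, positive recurrent Markov chain on a countable set, independent of the $W_n$ and in equilibrium. We call $w\ge0$ a *modulation* if its mean $\bar\varepsilon=\langle w\rangle$ is positive and finite. The force (5) is stationary, mixing and independent of $\nu$, and it injects mean power $\bar\varepsilon$.

A *switch* is a modulation with values in $\{0,1\}$ and bounded jump rates. One example is $w\equiv1$, which is ordinary white-noise forcing. Another is the *telegraph signal* $s(t)$, which turns on at rate $\theta/\tau$ and off at rate $(1-\theta)/\tau$. It has mean $\theta\in(0,1)$ and correlation time $\tau$.

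For $\nu>0$ and constant $w$, Eq. (2) has a unique global solution in $\ell^2$. It depends continuously on the initial data and satisfies the Itô energy identity [12]. Applying this between jumps shows that $(X,u)$ is a Feller Markov process. A *stationary state* is an invariant probability measure of this process. One exists by the Krylov–Bogolyubov argument, and we do not assume that it is unique.

Brackets denote averages in a stationary state, and $S_p(k_n)=\langle|u_n|^p\rangle$. The energy identity gives
$$
2\nu\langle\|u\|^2\rangle=\bar\varepsilon . \tag{6}
$$
For bounded $w$, all moments of $E$ are finite.

**Stirrers.** The stirrer of size $m\ge2$ is a device with internal variables $z_{1-m},\dots,z_0$. It exerts the force
$$
f_1=ibk_1u_2z_0^*-ick_0z_0z_{-1},\qquad f_2=-ick_1u_1z_0. \tag{7}
$$
Each $z_j$ obeys Eq. (2) as if it were a shell of index $j$, with $z_{-m}=z_{-m-1}=0$. The variables $z_{1-m}$ and $z_{2-m}$ are driven by $\sigma_1\dot W_1$ and $\sigma_2\dot W_2$.

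The device senses and pushes only the first two shells. Its only dependence on $\nu$ is an internal friction $\nu k_j^2$, which vanishes with $\nu$. Its stationary states are the invariant measures of $(z,u)$. We assign it the flux $\bar\varepsilon=1$, which is justified in Sec. III A.

### C. Statement of the results

We say that a bound holds *in the inertial range* of a forcing if, for each $n\ge n_0$, it holds in every stationary state with $\nu<\nu_0(n)$. Both $n_0$ and $\nu_0$ may depend on the forcing in any way.

Consider two properties of the family consisting of all switches and all stirrers.

**(U1)** For each forcing, $\langle E\rangle$ stays bounded as $\nu\to0$. The bound may depend on the forcing.

**(U2)** There are numbers $\zeta$ and $K$, common to the family, such that each forcing has an outer scale $0<L\le1/k_0$ for which
$$
\frac1K\le\frac{S_p(k_n)}{(\bar\varepsilon L)^{p/3}(k_nL)^{-\zeta}}\le K \tag{8}
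$$
in its inertial range.

Property (U1) is the usual dissipative anomaly. It ensures that $\langle\Pi_n\rangle\to\bar\varepsilon$ for $n\ge2$, and Ref. [1] uses the stronger relation $E\propto\bar\varepsilon^{2/3}$. Property (U2) is much weaker than Eq. (1). It tolerates an arbitrary fixed factor, and it lets the outer scale be fitted to each flow, up to the size of the system.

**Theorem 1.** *(a) For every $p>0$, property (U2) implies $\zeta=p/3$.*

*(b) For every $p>3$, properties (U1) and (U2) cannot both hold.*

Part (a) already excludes each of the three cases asserted in Ref. [1], where $\zeta_2=0.728$, $\zeta_4=1.254$ and $\zeta_6=1.72$. Part (b) makes the conclusion independent of any measurement.

The second theorem describes what can replace the mean flux. Fix $p>0$ and $\zeta$, and define the amplitude of a modulation by
$$
A[w]=\limsup_{\nu\to0}\ \inf_\mu\ \sup_n\ \lambda^{n\zeta}S_p(k_n). \tag{9}
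$$
The infimum is over stationary states and plays no role if there is only one. Finiteness of $A[w]$ is an upper-bound form of weak universality: the exponent is common, while the constant may depend on the force. Put $\|w\|_q=\langle w^q\rangle^{1/q}$.

**Theorem 2.** *(a) Let $q\ge1$. If $A[w]$ is finite for every modulation with $\|w\|_q<\infty$, then there is one constant $K$ such that all these modulations satisfy*
$$
A[w]\le K\,\big(\|w\|_q/k_0\big)^{p/3}. \tag{10}
$$

*(b) Let $p>3$. For any $\zeta$ there is a modulation with $A[w]=\infty$ and $\|w\|_q<\infty$ for all $q<p/3$.*

For $p>3$, the lowest moment that can normalize the amplitude is therefore $\langle w^{p/3}\rangle$. If weak universality holds whenever this moment is finite, a universal bound in terms of it follows.

## III. Forced structure functions

### A. Anomalous exponents

Let $U_n(t)$, $n\ge1$, solve Eq. (2) with $w\equiv1$ and viscosity $\nu'=\lambda^{-4m/3}\nu$. Apply the standard scaling transformation
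$$
v_n(t)=\lambda^{m/3}\,U_{n+m}(\lambda^{-2m/3}t),\qquad n\ge1-m. \tag{11}
$$
Since $B_{n+m}(U)=\lambda^{m/3}B_n(v)$, the $v_n$ obey the shell equations with viscosity $\nu$. The processes $\lambda^{m/3}W_n(\lambda^{-2m/3}t)$ are again standard Wiener processes.

Set $z_n=v_n$ for $n\le0$ and $u_n=v_n$ for $n\ge1$. The terms of $B_1(v)$ and $B_2(v)$ that contain $z$ are exactly the force (7). Thus Eq. (11) maps the stationary states of white-noise forcing one-to-one onto those of the stirrer of size $m$. Labeling the two by $(0)$ and $(m)$, we obtain
$$
S_p^{(m)}(k_n;\nu)=\lambda^{mp/3}\,S_p^{(0)}(k_{n+m};\nu'). \tag{12}
$$

The power delivered by the stirrer is $2\,{\rm Re}(u_1^*f_1+u_2^*f_2)=\Pi_0(v)=\Pi_m(U)$. Its mean is
$$
1-2\nu'\sum_{j\le m}k_j^2\langle|U_j|^2\rangle .
$$
Under (U1) this tends to $1$ as $\nu\to0$, which justifies the value $\bar\varepsilon=1$.

*Proof of Theorem 1(a).* Let $L_0$ and $L_m$ be the outer scales of the white noise and of the stirrer. Let $R_0$ and $R_m$ be the corresponding ratios in Eq. (8). By Eq. (12),
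$$
\frac{R_m(n,\nu)}{R_0(n+m,\nu')}=\Big(\frac{\lambda^mL_0}{L_m}\Big)^{p/3-\zeta}. \tag{13}
$$
For fixed $m$, take $n$ large and then $\nu$ small, so that Eq. (8) applies to both ratios. The right side of Eq. (13) then lies in $[K^{-2},K^2]$, and this holds for every $m$. But $\lambda^mL_0/L_m\ge\lambda^mk_0L_0\to\infty$. Hence $\zeta=p/3$. ∎

In the normalization (1), a stirrer multiplies $C_p$ by exactly $\lambda^{m(p/3-\zeta_p)}$. Table I evaluates this factor. With four internal variables, the change already exceeds the error bars of Ref. [1] at all three orders.

**Table I.** The factor $2^{m(p/3-\zeta_p)}$. The exponents and the relative errors of $C_p$ are those reported in Ref. [1].

| $p$ | $\zeta_p$ | error of $C_p$ | $m=2$ | $m=4$ | $m=8$ |
|---|---|---|---|---|---|
| 2 | 0.728 | 10% | 0.92 | 0.84 | 0.71 |
| 4 | 1.254 | 13% | 1.12 | 1.25 | 1.55 |
| 6 | 1.72 | 24% | 1.47 | 2.17 | 4.72 |

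### B. Transmission of a slow modulation

To treat $\zeta=p/3$, we compute the energy flux during the periods when a telegraph signal is on. Put $\beta=2(|a|\lambda+|c|)$.

**Lemma 1.** *Let $p>3$ and $n\ge2$. Every stationary state driven by a telegraph signal satisfies*
$$
\theta\le\beta k_n\,\theta^{1-3/p}\max_{n-1\le j\le n+2}S_p(k_j)^{3/p}+\Big(\frac1\tau+2\nu k_n^2\Big)\langle E\rangle. \tag{14}
$$

*Proof.* The generator of the chain maps $s$ to $(\theta-s)/\tau$, and $s^2=s$. Stationarity of $\langle sE_n\rangle$ therefore gives
$$
\theta=\langle s\,\Pi_n\rangle+2\nu\sum_{j\le n}k_j^2\langle s|u_j|^2\rangle+\frac{\langle(s-\theta)E_n\rangle}{\tau}. \tag{15}
$$
The last two terms sum to at most $(2\nu k_n^2+1/\tau)\langle E\rangle$. Hölder's inequality with exponents $p/(p-3),p,p,p$ gives
$$
\langle s|J_n|\rangle\le\theta^{1-3/p}\big[S_p(k_{n-1})S_p(k_n)S_p(k_{n+1})\big]^{1/p}.
$$
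Insert this and the same bound for $J_{n+1}$ into Eq. (4). ∎

The storage term $\langle E\rangle/\tau$ does not grow with $n$. However, we cannot discard it by taking $\tau$ large, because (U1) allows the bound on $\langle E\rangle$ to grow with $\tau$. The next lemma removes this difficulty.

### C. Splicing of forces

The construction adapts the "gliding hump" proof of the uniform boundedness principle to stationary states.

Let $\Gamma(\mu)=\sup_i\int g_i\,d\mu$, where the $g_i$ are nonnegative continuous functions on $\ell^2$. Both $\langle E\rangle$ and $\sup_n\lambda^{n\zeta}S_p(k_n)$ have this form. Any such $\Gamma$ is lower semicontinuous under weak convergence of measures. Write $\Gamma[w,\nu]$ for its infimum over the stationary states with modulation $w$ and viscosity $\nu$.

**Lemma 2.** *For $j\ge1$, let $w_j$ be modulations, $\nu_j>0$ viscosities, and $G_j<\Gamma[w_j,\nu_j]$ real numbers. Suppose that $\bar\varepsilon=\sum_j2^{-j}\langle w_j\rangle$ is finite. Then there is a single modulation $w$ such that*
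$$
\Gamma[w,\nu_j]\ge2^{-j}G_j\qquad\text{for all }j.
$$
*Its one-time law is the mixture of those of the $w_j$ with weights $2^{-j}$. If the $w_j$ are telegraph signals with $\tau_j\ge1$, then $w$ is a switch.*

*Proof.* Let $\mathcal X_j$ be the state space of the $j$th chain and $\rho_j$ its equilibrium law. Let $P^j_t$ be the semigroup of $(X,u)$ for the pair $(w_j,\nu_j)$.

*Step 1: choice of residence times.* Let $\mathcal K_j$ be the set of probability measures on $\mathcal X_j\times\ell^2$ that have first marginal $\rho_j$ and satisfy
$$
2\nu_j\int\|u\|^2d\mu\le2^j\bar\varepsilon .
$$
The sets $\{\|u\|\le R\}$ are compact in $\ell^2$, so $\mathcal K_j$ is weakly compact.

We claim that there is $T_j\ge1$ such that $\Gamma(\mu)>G_j$ whenever $\mu\in\mathcal K_j$ and
$$
\mu\ge e^{-t/T_j}\,\mu P^j_t\qquad\text{for all }t\ge0. \tag{16}
$$
Otherwise there are counterexamples with $T_j\to\infty$, and a subsequence converges weakly to some $\mu$. The Feller property gives $\mu\ge\mu P^j_t$. Both sides are probability measures, so they are equal and $\mu$ is a stationary state. Lower semicontinuity gives $\Gamma(\mu)\le G_j$, contradicting the choice of $G_j$.

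Each $T_j$ has been chosen without reference to the others.

*Step 2: the spliced chain.* Its state space is the disjoint union of the $\mathcal X_j$. Inside $\mathcal X_j$ it moves as the $j$th chain, and it is interrupted at rate $1/T_j$. At an interruption it jumps to $x\in\mathcal X_i$ with probability
$$
\frac{2^{-i}\rho_i(x)}{ZT_i},\qquad Z=\sum_l\frac{2^{-l}}{T_l}.
$$
This chain is irreducible. It is nonexplosive, because each component is nonexplosive and interruptions occur at rate at most 1.

Under the law $2^{-j}\rho_j(x)$, interruptions remove mass from $x\in\mathcal X_j$ at rate $2^{-j}\rho_j(x)/T_j$ and return it at the same rate. This law is therefore invariant, and the chain is positive recurrent. Define $w=w_j$ on $\mathcal X_j$. If the components are telegraph signals with $\tau_j\ge1$, the jump rates are at most 2.

*Step 3: conditioning.* Let $\mu$ be any stationary state for $(w,\nu_j)$, and let $\mu_j$ be $\mu$ conditioned on $X\in\mathcal X_j$. This event has probability $2^{-j}$, so Eq. (6) gives $\mu_j\in\mathcal K_j$.

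Evolve $\mu$ for a time $t$, and retain only the histories that start in $\mathcal X_j$ and are not interrupted. Their contribution to the law at time $t$ is $2^{-j}e^{-t/T_j}\mu_jP^j_t$. That law is again $\mu$, so $\mu_j$ satisfies Eq. (16). Since the $g_i$ are nonnegative,
$$
\Gamma(\mu)\ge2^{-j}\Gamma(\mu_j)>2^{-j}G_j. \qquad ∎
$$

### D. Kolmogorov exponents

**Proposition.** *Let $p>3$, and suppose that every switch satisfies (U1). Let $\theta$ and $K$ be such that*
$$
\eta=1-\beta\lambda K^{3/p}\theta^{1-3/p}>0.
$$
*Then, for all sufficiently large $\tau$, the bound $S_p(k_n)\le K(\bar\varepsilon/k_n)^{p/3}$ does not hold in the inertial range of the telegraph signal $(\theta,\tau)$.*

*Proof.* Suppose that the bound holds for arbitrarily large $\tau$. Select such signals $w_j$ with $\tau_j\ge4^j$.

For each $j$, fix $n$ large enough that the bound applies on shells $n-1,\dots,n+2$. Then choose $\nu_j<1/j$ so small that the bound holds on those shells and $2\nu_jk_n^2\le1/\tau_j$. Since $\bar\varepsilon=\theta$, the first term on the right of Eq. (14) is at most $(1-\eta)\theta$. Every stationary state for $(w_j,\nu_j)$ therefore has
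$$
\langle E\rangle\ge\eta\theta\tau_j/2 .
$$

Apply Lemma 2 with $\Gamma=\langle E\rangle$ and $G_j=\eta\theta4^j/4$. The resulting switch has $\langle E\rangle\ge\eta\theta2^j/4$ at viscosity $\nu_j$. It violates (U1). ∎

*Proof of Theorem 1(b).* Assume (U1) and (U2). By part (a), $\zeta=p/3$, so $L$ cancels from Eq. (8). Every telegraph signal then satisfies $S_p(k_n)\le K(\bar\varepsilon/k_n)^{p/3}$ in its inertial range. Since $p>3$, we have $\eta>0$ for small $\theta$. This contradicts the Proposition. ∎

### E. Normalization by moments of the input

*Proof of Theorem 2.* The map $u(t)\mapsto\alpha u(\alpha t)$ sends solutions for $(w(t),\nu)$ to solutions for $(\alpha^3w(\alpha t),\alpha\nu)$. It multiplies $A[w]$ by $\alpha^p$ and $\|w\|_q$ by $\alpha^3$. We use Lemma 2 with $\Gamma=\sup_n\lambda^{n\zeta}S_p(k_n)$.

(a) Suppose that no $K$ works. After rescaling, there are modulations $w_j$ with $\|w_j\|_q=1$ and $A[w_j]>4^j$. In particular $\langle w_j\rangle\le1$. Choose $\nu_j<1/j$ with $\Gamma[w_j,\nu_j]>4^j$. Lemma 2 gives a modulation with $\|w\|_q=1$ and $\Gamma[w,\nu_j]\ge2^j$. Hence $A[w]=\infty$, contrary to the hypothesis.

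(b) Take $w\equiv1$ and put $M=\max_{j\le4}S_p(k_j)$. The balance of $E_2$ and Hölder's inequality give
$$
1\le\beta k_2M^{3/p}+4\nu k_2^2M^{2/p}.
$$
Thus $M$ is bounded below as $\nu\to0$, and $A[1]>0$. Fix $A_*$ with $0<A_*<A[1]$.

The constant modulations $w_j=(j2^j)^{3/p}$ have $A[w_j]>j2^jA_*$ by scaling. Also $\sum_j2^{-j}w_j^q$ converges for every $q<p/3$, including $q=1$. Choose $\nu_j<1/j$ with $\Gamma[w_j,\nu_j]>j2^jA_*$. Lemma 2 gives a modulation with the required moments and $\Gamma[w,\nu_j]\ge jA_*$, so $A[w]=\infty$. ∎

## IV. Navier–Stokes structure functions

### A. Setting and result

Let $H$ be the space of square-integrable, divergence-free, mean-zero fields on the torus $[0,2\pi]^3$, with normalized volume. Expand $\mathbf u=\sum_\alpha u_\alpha\mathbf e_\alpha$ in a real orthonormal Fourier basis with wavenumbers $\kappa_\alpha\ge1$. In this section $E=\frac12\sum u_\alpha^2$ and $\|u\|^2=\sum\kappa_\alpha^2u_\alpha^2$. The equations are
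$$
\dot u_\alpha=B_\alpha(u)-\nu\kappa_\alpha^2u_\alpha+\sqrt{w(X_t)}\,\sigma_\alpha\dot W_\alpha . \tag{17}
$$
Here $B_\alpha$ is the volume average of $\mathbf u\cdot(\mathbf u\cdot\nabla)\mathbf e_\alpha$. It is continuous on $H$, and $|B_\alpha|\le C\kappa_\alpha E$. The $W_\alpha$ are independent standard real Wiener processes, and $w$ is a switch.

The noise profile is arbitrary, except that $\sigma_\alpha=0$ for $\kappa_\alpha>k_f$ and $\sum\sigma_\alpha^2=2$. The mean injected power is then $\bar\varepsilon=\langle w\rangle$.

We work with stationary statistical solutions in the manner of Foias [13], so no regularity is assumed. Let $\mathcal L$ be the Itô generator of $(X,u)$, and let $1_x$ be the indicator of $X=x$. A *stationary state* is a probability law of $(X,u)$ with $\langle E^l\|u\|^2\rangle<\infty$ for all $l\ge0$, such that for every $x$
$$
\langle\mathcal L(1_x\phi)\rangle=0,\qquad\langle\mathcal L(1_xE^l)\rangle\ge0\quad(l=1,2,\dots). \tag{18}
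$$
In the first condition, $\phi$ is any smooth function of finitely many $u_\alpha$ with polynomially bounded derivatives. The second condition is the energy inequality, in which the energy-conserving nonlinear term is omitted from $\mathcal L$.

Sum the second condition over $x$. The jump terms cancel, and $\sum\sigma_\alpha^2u_\alpha^2\le4E$, so
$$
2\nu\langle E^l\rangle\le\nu\langle E^{l-1}\|u\|^2\rangle\le(2l-1)\langle E^{l-1}\rangle. \tag{19}
$$
At fixed $\nu$, the mean enstrophy and all moments of $E$ are therefore bounded independently of the switch.

Bounds of this kind give tightness in $H$ and allow passage to weak limits in Eq. (18). Indeed, all terms are continuous and uniformly integrable, except the dissipation in the energy inequality, which is semicontinuous in the required direction. In particular, stationary states exist, as limits of invariant measures of Galerkin truncations (compare Ref. [14]).

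Let $\delta u=[\mathbf u(\mathbf x+r\mathbf n)-\mathbf u(\mathbf x)]\cdot\mathbf n$. An overline denotes the average over $\mathbf x$ and over unit vectors $\mathbf n$, which selects the isotropic sector. Put $S_p(r)=\langle\overline{|\delta u|^p}\rangle$, and define the Kolmogorov constant of a switch by
$$
C_p[w]=\limsup_{r\to0}\ \limsup_{\nu\to0}\ \sup_\mu\ \frac{S_p(r)}{(\bar\varepsilon r)^{p/3}}\in[0,\infty]. \tag{20}
$$

**Theorem 3.** *Let $p>3$, and fix any noise profile.*

*(a) For every $\theta\in(0,1)$, the supremum over switches of mean $\theta$ satisfies*
$$
\sup_{\langle w\rangle=\theta}C_p[w]\ \ge\ (4/5)^{p/3}\,\theta^{1-p/3}. \tag{21}
$$

*(b) Consider all switches of this noise, together with the unswitched noise dilated by $\mathbf x\mapsto2\mathbf x$. There are no $\zeta$ and $C\in(0,\infty)$ such that each of these forces satisfies*
$$
\lim_{r\to0}\ \limsup_{\nu\to0}\ \sup_\mu\ \Big|\frac{S_p(r)}{\bar\varepsilon^{\,p/3}r^\zeta}-C\Big|=0 .
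$$

Part (b) negates the conjecture of Ref. [1], in which the flux is the only free number.

### B. The four-fifths law during the on periods

Apply a random translation and a random orthogonal transformation to a smooth field $\mathbf u$. The result is homogeneous and isotropic. Its longitudinal correlation is
$$
R(r)=\sum_\alpha u_\alpha^2\,\frac{j_1(\kappa_\alpha r)}{\kappa_\alpha r},
$$
where the $j_l$ are spherical Bessel functions.

The inviscid Kármán–Howarth equation [15] reads $6r^4\,\partial_tR=\partial_r\big(r^4\,\overline{\delta u^3}\big)$. Insert $\partial_tu_\alpha^2=2u_\alpha B_\alpha$ and use $(y^3j_2)'=y^3j_1$. This gives the classical identity
$$
\overline{\delta u^3}=\frac45\,r\sum_\alpha h(\kappa_\alpha r)\,u_\alpha B_\alpha(u), \tag{22}
$$
$$
h(y)=\frac{15j_2(y)}{y^2}=\frac{15}{16}\int_{-1}^1(1-\xi^2)^2\cos(y\xi)\,d\xi .
$$
These two formulas for $h$ show that
$$
|h|\le1,\qquad h\ge1-y^2/14,\qquad y^2|h|\le15,\qquad h=O(y^{-3}).
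$$
Since $\sum\kappa_\alpha^{-4}<\infty$, the series in Eq. (22) converges absolutely, uniformly on bounded subsets of $H$, and is bounded by $C_rE^{3/2}$. The identity therefore extends by approximation to all fields of finite enstrophy.

Take a telegraph signal. Use Eq. (18) with $1_x=s$ and $\phi=\frac12\sum_{\kappa_\alpha\le N}h(\kappa_\alpha r)u_\alpha^2$, and let $N\to\infty$ by dominated convergence. We obtain
$$
\frac\theta2\sum_\alpha h\sigma_\alpha^2=-\frac5{4r}\big\langle s\,\overline{\delta u^3}\big\rangle+\nu\Big\langle s\sum_\alpha h\kappa_\alpha^2u_\alpha^2\Big\rangle+\frac{\langle(s-\theta)\phi\rangle}\tau ,
$$
where $h=h(\kappa_\alpha r)$. Hölder's inequality and the bounds on $h$ give the analogue of Lemma 1:
$$
\theta\Big(1-\frac{k_f^2r^2}{14}\Big)\le\frac5{4r}\,\theta^{1-3/p}S_p(r)^{3/p}+\Big(\frac1\tau+\frac{30\nu}{r^2}\Big)\langle E\rangle. \tag{23}
$$

Unlike a shell velocity, an increment at one fixed separation controls the total energy:
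$$
S_p(r)^{2/p}\ge S_2(r)=\frac23\sum_\alpha\Big[1-\frac{3j_1(\kappa_\alpha r)}{\kappa_\alpha r}\Big]\langle u_\alpha^2\rangle\ge c(r)\langle E\rangle. \tag{24}
$$
Here $c(r)>0$, because $3j_1(y)/y$ is less than 1 for $y>0$ and tends to zero at infinity. This is why Theorem 3 needs no hypothesis like (U1).

### C. Proof of Theorem 3

(a) Suppose that all switches of mean $\theta$ have $C_p[w]<K$, where $K$ is smaller than the right side of Eq. (21). Then
$$
\eta=1-\tfrac54K^{3/p}\theta^{1-3/p}>0 .
$$

Let $w_j$ be the telegraph signal with mean $\theta$ and $\tau_j=4^j$. Choose $r_j$ small, and then $\nu_j<1/j$ small, so that
$$
\frac{k_f^2r_j^2}{14}\le\frac\eta2,\qquad\frac{30\nu_j}{r_j^2}\le\frac1{\tau_j},\qquad S_p(r_j)\le K(\theta r_j)^{p/3},
$$
the last in every stationary state. By Eq. (23), every stationary state for $(w_j,\nu_j)$ has $\langle E\rangle\ge\eta\theta4^j/4$. Put $G_j=\eta\theta4^j/8$.

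Splice these signals as in Step 2 of Lemma 2. Take $T_1=1$, so that $Z\ge1/2$, and leave the other $T_j\ge1$ to be chosen. No semigroup is available here, so we replace Eq. (16) by an estimate on the generator.

Let $\mu$ be a stationary state of the spliced switch at viscosity $\nu_j$, and let $\mu_j$ be $\mu$ conditioned on $X\in\mathcal X_j$. Let $\mathcal L^j$ be the generator for $(w_j,\nu_j)$, and let $i(X)$ be the index of the component containing $X$. For $x\in\mathcal X_j$, and for $\phi$ a test function or a power of $E$, the jump rates give
$$
2^j\langle\mathcal L(1_x\phi)\rangle=\int\mathcal L^j(1_x\phi)\,d\mu_j+\frac1{T_j}\Big[\frac{\rho_j(x)}Z\Big\langle\frac\phi{T_{i(X)}}\Big\rangle-2^j\langle1_x\phi\rangle\Big].
$$
The square bracket has modulus at most $(2+2^j)\langle|\phi|\rangle$. By Eq. (19), this is bounded independently of all the $T_i$. The mean enstrophy and the energy moments of $\mu_j$ are bounded in the same way, since $\mu_j\le2^j\mu$.

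Thus $\mu_j$ satisfies Eq. (18) for $(w_j,\nu_j)$ up to errors of order $1/T_j$. Along any sequence with $T_j\to\infty$, whatever the other $T_i$ do, a subsequence of these measures converges to a stationary state for $(w_j,\nu_j)$, and the mean energy converges too.

For each $j\ge2$ we can therefore choose $T_j$, independently of the others, so that every such $\mu_j$ has $\int E\,d\mu_j>G_j$. The resulting switch has mean $\theta$, and at viscosity $\nu_j$ it satisfies
$$
\langle E\rangle\ge2^{-j}G_j\to\infty .
$$
Equation (24) then gives $C_p[w]=\infty$ for this switch, a contradiction.

(b) The map $\mathbf u\mapsto2^{-1/3}\mathbf u(2\mathbf x,2^{2/3}t)$ sends stationary states of the unswitched noise at viscosity $\nu$ to stationary states of the dilated noise at viscosity $2^{-4/3}\nu$. It preserves the injected power and replaces $S_p(r)$ by $2^{-p/3}S_p(2r)$.

A common law $Cr^\zeta$ therefore requires $C=2^{\zeta-p/3}C$, that is, $\zeta=p/3$. But then $C_p[w]=C$ for every switch, which contradicts Eq. (21) for small $\theta$. ∎

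## V. Summary and discussion

The mean energy flux does not determine the amplitudes of the structure functions of any order $p>3$, either in the Sabra model with a dissipative anomaly or in the Navier–Stokes equations. In both theorems the forcing mechanism is fixed before the viscosity tends to zero, and each flow may have its own inertial range. Equation (21) recovers the factor $\theta^{1-p/3}$ suggested by Landau's reasoning, now as a lower bound derived from the equations of motion.

The proposed equality of forced and decaying amplitudes fails as a consequence. Whatever values of $\zeta_4,C_4$ or $\zeta_6,C_6$ free decay selects, they cannot describe all forced flows. This does not conflict with the data of Ref. [1], which concern two particular forces. The rigidity argument offered there is, however, insufficient. Every stationary state used in Theorem 1 solves the full coupled hierarchy of moment equations, and all the interactions are local.

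The results have the following limits.

1. For $p\le3$, Theorem 1 excludes universal amplitudes only when the exponent differs from $p/3$. The signed third-order law is not affected.
2. For anomalous exponents, Theorem 1 uses forces that respond to the first two shells. The prescribed force of Theorem 2(b) works for any exponent, but it has an infinite moment $\langle w^{p/3}\rangle$. We have not settled the anomalous case for bounded modulations alone.
3. For anomalous exponents, Theorem 3(b) fixes the outer scale at the box size and admits stationary states with the symmetry of the dilated force. Theorem 3(a) needs neither device. Unlike Theorem 1, it does not rule out an anomalous law with an outer scale fitted to each flow.

Two parts of the picture proposed in Ref. [1] remain open: the universality of the exponents, and the independence of late-time decay from the initial conditions. By Theorem 2, a proof of the first in the form $A[w]<\infty$, for all modulations with finite $\langle w^{p/3}\rangle$, would also give a universal upper bound on the shell-model amplitudes of order $p\ge3$.
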